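\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\len}{\operatorname{len}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Ex}{\mathrm E}

\title{Isotropic covariance functions on graphs and their edges:\\ a short proof by random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderes, M{\o}ller and Rasmussen showed that a non-constant completely monotonic function of the resistance metric is strictly positive definite on every graph with Euclidean edges, and that the same is true of the geodesic metric on 1-sums of cycles and trees. We give a short proof of both statements. On a finite set of points, the exponential kernel of either metric is the mean cosine of the difference of random phases which, with positive probability, are independent and uniform. This bounds the kernel below by a positive multiple of the identity matrix. The phases come from a Gaussian field for the resistance metric and from deleting edges at random for the geodesic metric. The only theorem we quote is Bernstein's representation of completely monotonic functions.
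\end{abstract}

\section{Introduction}\label{s:intro}

Data recorded along roads, rivers or dendrites call for covariance functions that depend on a distance measured within the network. Likelihood inference and kriging also require the resulting covariance matrices to be invertible. The basic result on such functions is Theorem~1 of \citet{AMR}, restated below. It underlies, for example, the Cox process models of \citet{MR} and the simulation methods of \citet{AEFP}.

The original proof passes through Hilbert space. It uses Schoenberg's characterization of embeddable distances and his theorem on strictly positive definite radial functions \citep{Sch}. For the geodesic metric it adds a result on the circle \citep{Gne} and a theorem on embeddings of 1-sums \citep{DL}. The facts it needs about the resistance metric, namely that it separates points and equals the geodesic metric on trees, are derived from a reproducing kernel Hilbert space and from electrical network theory.

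In this paper we replace these steps by one inequality, which gives positive definiteness and its strictness together and applies to both metrics.

\subsection{Graphs with Euclidean edges}

\begin{defn}
A \emph{graph with Euclidean edges} $\G$ is a finite simple connected graph $(\V,\E)$ in which each edge $e$ is identified with an interval of length $\len(e)>0$ joining its two vertices, and no path between these vertices is shorter than $\len(e)$. We write $u\in\G$ if $u$ is a vertex or a point on an edge.
\end{defn}

If $(\V,\E)$ is a tree or a cycle, $\G$ is called a \emph{Euclidean tree} or a \emph{Euclidean cycle}. We say that $\G$ is a \emph{finite sequential 1-sum} of the \emph{pieces} $\G_1,\dots,\G_m$ if it is their union and, for $j\ge2$, the piece $\G_j$ meets $\G_1\cup\dots\cup\G_{j-1}$ in a single \emph{gluing point} $x_j$. The geodesic metric $d_{G,\G}$ and the resistance metric $d_{R,\G}$ are those of \citet{AMR}. Their definitions are recalled in Section~\ref{s:metrics}.

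\subsection{Summary of main results}

A function $C:[0,\infty)\to\mathbb R$ is \emph{completely monotonic} if it is continuous, is infinitely differentiable on $(0,\infty)$, and satisfies $(-1)^jC^{(j)}\ge0$ there for all $j\ge0$. A symmetric kernel $K$ is \emph{strictly positive definite} if $\sum_{u,v\in U}a_ua_vK(u,v)>0$ for every finite set $U$ and every non-zero $a\in\mathbb R^U$.

\begin{thm}[{\citealp[Theorem~1]{AMR}}]\label{t:main}
Let $\G$ be a graph with Euclidean edges and let $C$ be completely monotonic and non-constant.
\begin{enumerate}
\item[\rm(i)] $C(d_{R,\G}(u,v))$ is strictly positive definite on $\G\times\G$.
\item[\rm(ii)] If $\G$ is a finite sequential 1-sum of Euclidean cycles and trees, then $C(d_{G,\G}(u,v))$ is strictly positive definite on $\G\times\G$.
\end{enumerate}
\end{thm}

The next two results are inputs to the original proof. We do not use them, but they follow quickly from the same lemmas, so we prove them too.

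\begin{thm}[{\citealp[Theorem~3]{AMR}}]\label{t:embed}
Let $d=d_{R,\G}$, or let $d=d_{G,\G}$ with $\G$ as in Theorem~\ref{t:main}(ii). There is a map $\varphi$ from $\G$ to a Hilbert space such that $d(u,v)=\|\varphi(u)-\varphi(v)\|^2$ for all $u,v\in\G$.
\end{thm}

\begin{prop}[{\citealp[Propositions~2 and~3]{AMR}}]\label{p:res}
The function $d_{R,\G}$ is a metric. It does not depend on the origin used to define it, and it is unchanged by splitting edges or merging them at vertices of degree two. Between vertices it is the effective resistance for the conductances $1/\len(e)$.
\end{prop}

Positive \emph{semi}-definiteness in part (i) already has short proofs. \citet[Theorem~3]{BS} obtain it, for a larger family of metrics, from the Laplacian of a subdivided graph and Schoenberg's theorem. Closest to our argument, \citet[Section~3.1]{AEFP} realize $C(d_{R,\G})$ as the covariance of a random cosine, and our phases for part (i) are theirs. Neither of these results asserts strictness or covers part (ii). Part (ii) can also be reached through the $\ell_1$-embeddings of \citet{GNRS}, as explained by \citet{CHLT}. One then needs a further theorem to pass from negative type to strict positive definiteness, such as Theorem~3.3 of \citet{Mec}.

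Our other ingredients also have precedents. Lemma~\ref{l:density} is a known property of the Gaussian free field on a metric graph; see \citet{Lup} and \citet{BCSW}. Lemma~\ref{l:classes} is a form of the classical decomposition of tree and cycle metrics into cuts \citep{DL}. Giving independent values to the cells of a random partition is the mosaic construction of geostatistics, which \citet{SSP} carry out on spheres using hemispheres. Lemma~\ref{l:phase} is a variant of the familiar fact that a positive spectral density gives strict positive definiteness \citep[Chapter~6]{Wen}. Our contribution is to observe that both constructions satisfy the hypothesis of this one lemma, so that no embedding theorem and no separate strictness theorem is needed.

\subsection{Outline for the remainder of the paper}

Section~\ref{s:metrics} defines the two metrics and proves one lemma about each. Section~\ref{s:proof} completes the proof of Theorem~\ref{t:main}. Theorem~\ref{t:embed} is proved in Section~\ref{s:embed} and Proposition~\ref{p:res} in the Appendix.

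\section{The geodesic and resistance metric on a subdivision of $\G$}\label{s:metrics}

\subsection{Notation and terminology}

A \emph{subdivision} $(\V',\E')$ of $\G$ is obtained by declaring finitely many more points of $\G$ to be vertices and splitting the edges at those points. Paths do not repeat points. For a function $z$ on the vertices, $\nabla_ez$ is the difference of its values at the two ends of $e$; the sign will never matter. The density of the normal distribution $\mathcal N(0,t)$ is denoted $g_t$.

\subsection{Geodesic metric}

The \emph{geodesic metric} $d_{G,\G}(u,v)$ is the length of a shortest path from $u$ to $v$.

Let $\G$ be a finite sequential 1-sum of Euclidean cycles and trees. Call a subdivision \emph{symmetric} if its vertices include the gluing points and, on each cycle piece, the antipode of every vertex. Adding antipodes shows that every finite subset of $\G$ lies in the vertex set of a symmetric subdivision. In such a subdivision each edge of a cycle piece has an \emph{opposite} edge of the same length. We partition $\E'$ into \emph{classes}: each edge of a tree piece is a class, and so is each pair of opposite edges. Write $\len(c)$ for the length of one edge of the class $c$.

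\begin{lemma}\label{l:classes}
Let $p$ be a shortest path between two vertices $u,v$ of a symmetric subdivision. Then $p$ uses at most one edge of each class, and every path from $u$ to $v$ uses an edge of each class that $p$ uses.
\end{lemma}

\begin{proof}
There are vertices $u_j,v_j\in\G_j$, possibly equal, such that for every path from $u$ to $v$ the edges lying in $\G_j$ form a path from $u_j$ to $v_j$. This follows by induction on $m$. Indeed, a path visits $x_m$ at most once, so it stays in $\G_m$ or in $\G_1\cup\dots\cup\G_{m-1}$ if both its ends lie there, and otherwise it splits at $x_m$ into one path in each.

In a tree piece there is only one path from $u_j$ to $v_j$. In a cycle piece with $u_j\ne v_j$ there are two arcs, and $p$ follows one whose length is at most half the circumference. This arc contains no pair of opposite edges, so the opposite of each of its edges lies on the other arc. Both claims follow.
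\end{proof}

\subsection{Resistance metric}

Fix an origin $u_o\in\V$ and let $L$ be the symmetric matrix with
\begin{equation}\label{e:L}
z^TLz=z(u_o)^2+\sum_{e\in\E}\frac{(\nabla_ez)^2}{\len(e)},\qquad z\in\mathbb R^{\V}.
\end{equation}
It is strictly positive definite because $\G$ is connected. To define the Gaussian field $Z$ on $\G$, draw its values on $\V$ from $\mathcal N(0,L^{-1})$, interpolate linearly along the edges, and add on each edge $e$ an independent standard Brownian bridge of duration $\len(e)$. The \emph{resistance metric} is
\[
d_{R,\G}(u,v)=\var(Z(u)-Z(v)),\qquad u,v\in\G.
\]

\begin{lemma}\label{l:density}
For every subdivision $(\V',\E')$, the vector $(Z(u))_{u\in\V'}$ has a density proportional to
\[
g_1(z(u_o))\prod_{e\in\E'}g_{\len(e)}(\nabla_ez),\qquad z\in\mathbb R^{\V'}.
\]
\end{lemma}

\begin{proof}
For $(\V,\E)$ itself this is \eqref{e:L}. Given its values on $\V$, the field consists of independent Brownian bridges joining those values. So if $e$ is split into $e_1,\dots,e_k$, the values at the new vertices on $e$ have conditional density
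\[
g_{\len(e_1)}(\nabla_{e_1}z)\cdots g_{\len(e_k)}(\nabla_{e_k}z)\big/g_{\len(e)}(\nabla_ez).
\]
When we multiply the density on $\V$ by these conditional densities, the denominators cancel.
\end{proof}

\section{Isotropic covariance functions with respect to $d_{G,\G}$ and $d_{R,\G}$}\label{s:proof}

Let $W$ be a finite set. Call a random vector $\Theta\in\mathbb R^W$ \emph{spread} if, for some $\varepsilon>0$, its law is at least $\varepsilon$ times the uniform law on $[0,2\pi]^W$.

\begin{lemma}\label{l:phase}
If $\Theta$ is spread, the kernel $K(u,v)=\Ex\cos(\Theta_u-\Theta_v)$ is strictly positive definite on $W\times W$.
\end{lemma}

\begin{proof}
Let $\Phi$ be uniform on $[0,2\pi]^W$. The variables $e^{i\Phi_u}$ are orthonormal, so for $a\in\mathbb R^W$,
\[
\sum_{u,v}a_ua_vK(u,v)=\Ex\Big|\sum_ua_ue^{i\Theta_u}\Big|^2
\ge\varepsilon\,\Ex\Big|\sum_ua_ue^{i\Phi_u}\Big|^2=\varepsilon\sum_ua_u^2.\qedhere
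\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Bernstein's theorem \citep[Theorem~1.4]{SSV} states that a completely monotonic $C$ has the form $C(t)=\int_{[0,\infty)}e^{-\sigma t}\,\mathrm d\mu(\sigma)$ for a finite positive measure $\mu$. Since $C$ is non-constant, $\mu((0,\infty))>0$, and an atom at $0$ only adds a non-negative constant to $C$. It therefore suffices to show that $e^{-\sigma d}$ is strictly positive definite for each $\sigma>0$, where $d$ is the metric in question.

Fix $\sigma>0$ and a finite set $U\subset\G$. Choose a subdivision with $U\subseteq\V'$, symmetric in case (ii). By Lemma~\ref{l:phase}, we need only find a spread vector $\Theta\in\mathbb R^{\V'}$ with
\begin{equation}\label{e:goal}
\Ex\cos(\Theta_u-\Theta_v)=e^{-\sigma d(u,v)},\qquad u,v\in\V'.
\end{equation}

(i) Take $\Theta_u=\sqrt{2\sigma}\,Z(u)$. Then $\Theta_u-\Theta_v$ is centred normal with variance $2\sigma d_{R,\G}(u,v)$, which gives \eqref{e:goal}. By Lemma~\ref{l:density}, $\Theta$ has a positive continuous density. This density has a positive minimum on $[0,2\pi]^{\V'}$, so $\Theta$ is spread.

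(ii) Independently for each class $c$, keep its edges with probability $e^{-\sigma\len(c)}$ and delete them otherwise. Give each connected component of the remaining graph an independent uniform phase in $[0,2\pi]$, and let $\Theta_u$ be the phase of the component of $u$. The left side of \eqref{e:goal} is then the probability that $u$ and $v$ lie in the same component. By Lemma~\ref{l:classes}, this happens exactly when a fixed shortest path from $u$ to $v$ is kept, and the edges of that path are kept independently. The probability is thus $e^{-\sigma d_{G,\G}(u,v)}$, as required. With positive probability every class is deleted, and given this event $\Theta$ is uniform on $[0,2\pi]^{\V'}$. So $\Theta$ is spread.
\end{proof}

The density argument for (i) cannot be reused for (ii). If $u,u'$ and $v,v'$ are two antipodal pairs on a cycle, any field $Y$ with variogram $d_{G,\G}$ has $\var(Y(u)+Y(u')-Y(v)-Y(v'))=0$, so it has no joint density at these points. Deleting edges avoids this degeneracy.

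\section{Hilbert space embedding of $d_{G,\G}$ and $d_{R,\G}$}\label{s:embed}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
For $d_{R,\G}$, let $\varphi(u)$ be $Z(u)$, viewed as a square integrable random variable.

For $d_{G,\G}$, call a point of a tree piece, or an antipodal pair of points of a cycle piece, a \emph{cut}. Discard the finitely many cuts that contain a vertex or a gluing point. Equip the remaining cuts with length measure $\lambda$, parametrizing the pairs on a cycle by half of that cycle. Removing a cut divides its own piece into two connected parts, and every point outside that piece is still joined to one of them. So a cut separates $u$ from $v$ if and only if it separates exactly one of them from $u_o$, provided it contains neither point.

Let $\varphi(u)\in L^2(\lambda)$ be the indicator of the set of cuts separating $u$ from $u_o$. Then $\|\varphi(u)-\varphi(v)\|^2$ is the measure of the set of cuts separating $u$ from $v$. Take a symmetric subdivision with $u,v\in\V'$ and a shortest path $p$ from $u$ to $v$. The cuts lying inside the edges of a class $c$ have measure $\len(c)$. By Lemma~\ref{l:classes}, they separate $u$ from $v$ exactly when $p$ uses $c$, and the lengths of the classes used by $p$ add up to $d_{G,\G}(u,v)$.
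\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:res}}

Let $u,v,w$ be vertices of a subdivision $(\V',\E')$, with $u\ne v$. Let $\Delta$ be the Laplacian matrix of this subdivision for the conductances $1/\len(e)$, and let $\delta_x$ be the unit vector at $x$. By Lemma~\ref{l:density}, the covariance matrix of $Z$ on $\V'$ is the inverse of $L'=\Delta+\delta_{u_o}\delta_{u_o}^T$. It is non-singular, so $d_{R,\G}(u,v)>0$.

The function $h(x)=\cov(Z(u)-Z(v),Z(x))$ satisfies $L'h=\delta_u-\delta_v$. Summing the coordinates gives $h(u_o)=0$, and hence $\Delta h=\delta_u-\delta_v$. Thus $h$ is the voltage of a unit current from $u$ to $v$, and $d_{R,\G}(u,v)=h(u)-h(v)$ is the effective resistance between $u$ and $v$ in the subdivision. This quantity does not involve $u_o$. Two graphs related by splitting and merging edges have a common subdivision containing $u$ and $v$ as vertices, so they give the same value.

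At any vertex $x\ne v$ we have $\Delta h(x)\ge0$, so if $h$ attains its minimum at $x$, it does so at all neighbours of $x$. By connectedness, $h$ attains its minimum at $v$. Therefore
\begin{align*}
d_{R,\G}(u,v)+d_{R,\G}(v,w)-d_{R,\G}(u,w)&=-2\cov\big(Z(u)-Z(v),Z(v)-Z(w)\big)\\
&=2\big(h(w)-h(v)\big)\ge0,
\end{align*}
which is the triangle inequality.\qed

\end{document}
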